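\documentclass[11pt,reqno]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\X}{X^\star}
\newcommand{\dotX}{\dot X^\star}
\newcommand{\ddotX}{\ddot X^\star}
\newcommand{\mus}{\mu^\star}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}

\title{A Short Proof of the Approximation Guarantee\\ for Transport Splines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Chewi, Clancy, Le Gouic, Rigollet, Stepaniants and Stromme that cubic transport splines approximate a curve of Gaussian measures to second order in the Wasserstein distance. The proof completes a square to control the Monge maps, and uses one identity for cubic polynomials to control the spline. It also gives more: (i) the constant $58/\alpha^3$, where $\alpha$ is the mesh ratio, becomes $5/4$ on every mesh, and (ii) the same bound holds for non-Gaussian curves whose velocity fields are Lipschitz gradients.
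\end{abstract}

\section{Introduction}

An evolving population is often observed only through its distribution at a few times. This is the situation in single-cell genomics, where optimal transport is used to link consecutive observations \citep{schiebinger}. To obtain smooth trajectories from such data, \citet{chewi} introduced \emph{transport splines}: a particle is carried from each observed measure to the next by the Monge map, and a cubic spline is drawn through the positions it visits. This note is about the accuracy of their method.

\medskip
\noindent\textbf{The problem.}
A curve of measures $(\mus_t)$ is observed at knots $0=t_0<t_1<\dots<t_N=1$, with gaps at most $\delta$. Its acceleration is at most $R$. The task is to show that the transport spline stays within Wasserstein distance $O(R\delta^2)$ of the curve.

\medskip
\noindent\textbf{Prior work.}
The main theorem of \citet[Theorem~2]{chewi} solves this problem for centered Gaussians. If all gaps lie in $[\alpha\delta,\delta]$ and $\delta$ is below an explicit threshold, it bounds the error by $58R\delta^2/\alpha^3$. Their proof (Appendices~C and~D there) has four stages. It compares a Monge map with an Euler step along the velocity field, by testing against a quadratic function and absorbing several error terms. It bounds second differences of the interpolated points by comparing the velocity fields at two knots. It proves that the entries of the inverse spline matrix decay exponentially, by a Neumann series and a count of paths. Finally, it estimates the velocity and acceleration of the spline and integrates.

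We know of no other proof. The variational splines of \citet{chen} and \citet{benamou}, on which see also \citet{friesecke}, are different objects. The convergence results of \citet{justiniano} and \citet{banerjee} concern, respectively, a time discretization of variational splines and the iterates of a subdivision scheme.

Both of our tools come from earlier work. The first is the stability of a Monge map whose potential is smooth and strongly convex. Estimates of this kind go back to \citet{gigli}, who credits Ambrosio, and to \citet{hutter}. The form we need is due to \citet[Theorem~6]{manole}, and our argument for it is a version of the one in \citet[Corollary~1]{balakrishnan}. The second tool is the classical use of diagonal dominance to bound the second derivative of a cubic spline on an arbitrary mesh \citep{sharma,ahlberg}. We prove what we use of each.

\medskip
\noindent\textbf{Our contributions.}
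We prove the theorem with the constant $5/4$ and with no lower bound on the gaps (Theorem~\ref{thm:main}). From \citet{chewi} we keep the idea of comparing Monge maps with Euler steps. The simplification comes from making every comparison at a \emph{single} knot. An optimal coupling is optimal in both directions of time, so the previous and the next position of a particle both lie near one line through its present position. This property alone keeps a cubic spline near that line, and the true curve follows the same line by Taylor's formula. Thus velocity fields at different times are never compared, and the spline matrix is never inverted. The comparison with the Euler step is itself reduced to completing a square.

The complete proof is Appendix~\ref{app:proof}. It makes little use of Gaussianity, and in Section~\ref{scn:general} we extend the bound to general measures under a Lipschitz assumption.

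\medskip
\noindent\textbf{Notation.}
The Euclidean norm on $\R^d$ is $\abs\cdot$. For a random vector $Z$, we write $\norm Z:=(\E\abs Z^2)^{1/2}$ for its norm in $L^2(\Pb)$. Two knots $t_i,t_j$ are \emph{neighbors} if $\abs{i-j}=1$.

\section{Background on Optimal Transport}\label{scn:ot}

We need only the definitions that enter the statement; see \citet{villani} and \citet{ags} for the general theory. For probability measures $\mu,\nu$ on $\R^d$ with finite second moments,
\[
W_2(\mu,\nu):=\inf\{\norm{X-Y} : X\sim\mu,\ Y\sim\nu\}.
\]
A pair $(X,Y)$ attaining the infimum is an \emph{optimal coupling}. Since $\norm X$ and $\norm Y$ are fixed by the marginals, a coupling is optimal exactly when it maximizes $\E\langle X,Y\rangle$. If $\mu$ has a density, the optimal coupling has the form $(X,T(X))$, and $T$ is the \emph{Monge map} from $\mu$ to $\nu$.

The \emph{tangent field} $v_t$ of a regular curve $(\mus_t)$ is the limit in $L^2(\mus_t)$ of $(T_{t\to t+h}-\id)/h$ as $h\to0$, where $T_{t\to t+h}$ is the Monge map from $\mus_t$ to $\mus_{t+h}$. The \emph{Lagrangian coupling} is the process $(\X_t)$ with $\X_t\sim\mus_t$ and $\dotX_t=v_t(\X_t)$. As in \citet{chewi}, its sample paths are assumed to be $\mathcal C^2$.

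\section{Transport Splines}\label{scn:splines}

A \emph{natural cubic spline} in a normed space is a $\mathcal C^2$ curve $y$ on $[0,1]$ which is a polynomial of degree at most three between neighboring knots and satisfies $\ddot y(0)=\ddot y(1)=0$. Let $\ell_i$ be the real natural cubic spline equal to $1$ at $t_i$ and to $0$ at the other knots.

Given absolutely continuous measures $\mus_{t_0},\dots,\mus_{t_N}$, let $T_i$ be the Monge map from $\mus_{t_{i-1}}$ to $\mus_{t_i}$, and set
\[
X_{t_0}\sim\mus_{t_0},\qquad X_{t_i}:=T_i(X_{t_{i-1}}),\qquad X_t:=\sum_{i=0}^N\ell_i(t)\,X_{t_i}.
\]
The \emph{cubic transport spline} is the curve $(\mu_t)$, where $\mu_t$ is the law of $X_t$. We use two properties, both immediate from the definition:
\begin{enumerate}
\item[(P1)] If $t_i$ and $t_j$ are neighbors, in either order, then $(X_{t_i},X_{t_j})$ is an optimal coupling of $\mus_{t_i}$ and $\mus_{t_j}$.
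\item[(P2)] The curve $t\mapsto X_t$ is a natural cubic spline in $L^2(\Pb)$.
\end{enumerate}

\section{The Gaussian Case}\label{scn:gaussian}

\subsection{Gaussian Curves}

The centered non-degenerate Gaussians, with the metric $W_2$, form the \emph{Bures--Wasserstein space}. Monge maps between them are symmetric linear maps \citep[see][]{bhatia}. The tangent field of a curve $\mus_t=\mathcal N(0,\Sigma_t)$ is a limit of symmetric linear maps, so its Lagrangian coupling satisfies\footnote{It makes no difference if \eqref{eq:V} is required only for almost every $t$. When the constants $L$ and $R$ below are finite, $\X_t$ and $\dotX_t$ are continuous in $L^2(\Pb)$. Hence $V_t=\E[\dotX_t(\X_t)^\top]\Sigma_t^{-1}$ is continuous, and \eqref{eq:V} extends to every $t$.}
\begin{equation}\label{eq:V}
\dotX_t=V_t\X_t\qquad\text{for a symmetric matrix }V_t.
\end{equation}

\subsection{Approximation Guarantees}

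\begin{thm}\label{thm:main}
Let $(\X_t)$ be the Lagrangian coupling of a curve $\mus_t=\mathcal N(0,\Sigma_t)$ in Bures--Wasserstein space. Put
\[
L:=\sup_{t\in[0,1]}\norm{\dotX_t},\qquad R:=\sup_{t\in[0,1]}\norm{\ddotX_t},
\]
and suppose that all eigenvalues of $\Sigma_{t_0},\dots,\Sigma_{t_N}$ are at least $\lambda_{\min}>0$. If $t_i-t_{i-1}\le\delta$ for all $i$, and $2L\delta\le\sqrt{\lambda_{\min}}$, then the cubic transport spline through $\mus_{t_0},\dots,\mus_{t_N}$ satisfies
\[
\sup_{t\in[0,1]}W_2(\mu_t,\mus_t)\le\frac54\,R\delta^2.
\]
\end{thm}

We prove this in Appendix~\ref{app:proof}, and make three remarks here.
\begin{enumerate}
\item Theorem~\ref{thm:main} contains Theorem~2 of \citet{chewi}. That theorem assumes in addition that $t_i-t_{i-1}\ge\alpha\delta$, which forces $\alpha\le1$ and hence $5/4\le58/\alpha^3$.
\item Only the numerical constant can be improved. Take $d=1$, $t_i=i/N$, $\delta=1/N$, and $\X_t=(1+\varepsilon\sin(\pi Nt))Z$, where $Z$ is standard Gaussian and $0<\varepsilon\le1/(2\pi)$. The hypotheses hold with $\lambda_{\min}=1$, $L=\varepsilon\pi N$ and $R=\varepsilon\pi^2N^2$. All the observed measures are equal, so the transport spline is constant and its error is $\varepsilon=R\delta^2/\pi^2$.
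\item For piecewise geodesic interpolation, the same argument gives the bound $\frac35R\delta^2$ (Appendix~\ref{app:geodesic}), in place of $\frac52R\delta^2$ in \citet[Theorem~4]{chewi}.
\end{enumerate}

\section{Beyond the Gaussian Case}\label{scn:general}

\citet[Section~7]{chewi} raise the question of extending their guarantee to the full Wasserstein space. The next result does so when the velocity fields at the knots are Lipschitz. The densities need not be smooth, bounded or compactly supported.

\begin{thm}\label{thm:general}
Let $(\X_t)$ be a process with $\mathcal C^2$ sample paths, whose marginals $\mus_t$ have finite second moments and are absolutely continuous at the knots. Put $R:=\sup_{t\in[0,1]}\norm{\ddotX_t}$. Suppose that
\[
\dotX_{t_i}=\nabla\phi_i(\X_{t_i}),\qquad i=0,\dots,N,
\]
where each $\phi_i\colon\R^d\to\R$ has a $\Lambda$-Lipschitz gradient. If $t_i-t_{i-1}\le\delta$ for all $i$, and $2\Lambda\delta\le1$, then the cubic transport spline satisfies
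\[
\sup_{t\in[0,1]}W_2(\mu_t,\mus_t)\le\frac54\,R\delta^2.
\]
\end{thm}

The only change in the proof is that a convex conjugate takes the place of a matrix inverse; see Appendix~\ref{app:general}.

\section{Open Questions}

We have not determined the best constant in Theorem~\ref{thm:main}. It would also be interesting to know which rates survive when the Lipschitz assumption of Theorem~\ref{thm:general} is weakened to a Sobolev bound. An Euler step then need not be the gradient of a convex function, however short the step, and our argument no longer applies.

\appendix

\section{Proof of the Approximation Guarantee}\label{app:proof}

Near a knot $t_i$, we compare both processes with the Euler step $x\mapsto(I_d+sV_{t_i})x$. The true process is close to it by Taylor's formula. Lemma~\ref{lem:coupling} transfers this estimate to the transport spline at the neighboring knots, and Lemma~\ref{lem:spline} extends it to the times in between.

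\subsection{Control of the Couplings}

\begin{lem}\label{lem:coupling}
Let $S$ be a symmetric matrix with eigenvalues in $[\frac12,\frac32]$. Let $(X,Y)$ be an optimal coupling, and let $(X',Y')$ be any coupling of the same two measures. Then
\[
\norm{Y-SX}\le\sqrt3\,\norm{Y'-SX'}.
\]
\end{lem}

\begin{proof}
Consider the cost
\[
c(x,y):=\tfrac12\langle y-Sx,S^{-1}(y-Sx)\rangle
=\tfrac12\langle x,Sx\rangle+\tfrac12\langle y,S^{-1}y\rangle-\langle x,y\rangle.
\]
The expectations of the first two terms on the right depend only on the marginals, and $\E\langle X,Y\rangle\ge\E\langle X',Y'\rangle$ by optimality. Since the eigenvalues of $\frac12S^{-1}$ lie in $[\frac13,1]$, we get
\begin{equation}\label{eq:chain}
\tfrac13\norm{Y-SX}^2\le\E\,c(X,Y)\le\E\,c(X',Y')\le\norm{Y'-SX'}^2,
\end{equation}
which is the claim.
\end{proof}

\subsection{Control of the Spline}

\begin{lem}\label{lem:spline}
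Let $y$ be a natural cubic spline in a normed space, with gaps $t_i-t_{i-1}\le\delta$. Given vectors $w_0,\dots,w_N$, set
\[
z_i(s):=y(t_i+s)-y(t_i)-sw_i.
\]
Suppose that $\norm{z_i(h)}\le Kh^2/2$ whenever $t_i$ and $t_i+h$ are neighbors. Then, for every $t\in[0,1]$ and a knot $t_i$ nearest to $t$,
\[
\norm{z_i(t-t_i)}\le\tfrac58K\delta^2.
\]
\end{lem}

\begin{proof}
Let $m_i:=\ddot y(t_i)$ and $M:=\max_i\norm{m_i}$. If $t_j=t_i+h$ is a neighbor of $t_i$, then for $\theta\in[0,1]$,
\begin{equation}\label{eq:cubic}
z_i(\theta h)=\theta z_i(h)-\frac{h^2}{6}\,\theta(1-\theta)\,\{(2-\theta)m_i+(1+\theta)m_j\}.
\end{equation}
Indeed, the two sides agree at $\theta=0$ and $\theta=1$, and both have second derivative $h^2\{(1-\theta)m_i+\theta m_j\}$ in $\theta$.

We claim that $M\le3K$. Choose $i$ with $\norm{m_i}=M$. Since $m_0=m_N=0$, we may assume $0<i<N$. Differentiating \eqref{eq:cubic} at $\theta=0$ gives $\dot z_i(0)=z_i(h)/h-h(2m_i+m_j)/6$. This holds for both neighbors $t_{i+1}=t_i+a$ and $t_{i-1}=t_i-b$, and equating the two expressions yields
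\[
2(a+b)m_i+am_{i+1}+bm_{i-1}=6\,\Bigl(\frac{z_i(a)}{a}+\frac{z_i(-b)}{b}\Bigr).
\]
The left side has norm at least $(a+b)M$, and the right side has norm at most $3K(a+b)$. This proves the claim.

Now let $t_i$ be a knot nearest to $t$. Then $t=t_i+\theta h$ for a neighbor $t_i+h$ and some $\theta\in[0,\frac12]$. By \eqref{eq:cubic},
\[
\norm{z_i(\theta h)}\le\frac{h^2}{2}\,\{\theta K+\theta(1-\theta)M\}\le\Bigl(\frac14+\frac38\Bigr)K\delta^2.\qedhere
\]
\end{proof}

\subsection{Proof of the Main Theorem}\label{app:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume $R<\infty$. Write $S_{i,s}:=I_d+sV_{t_i}$. By \eqref{eq:V},
\[
L^2\ge\norm{V_{t_i}\X_{t_i}}^2=\tr(V_{t_i}\Sigma_{t_i}V_{t_i})\ge\lambda_{\min}\tr(V_{t_i}^2),
\]
so the eigenvalues of $V_{t_i}$ are at most $L/\sqrt{\lambda_{\min}}\le1/(2\delta)$ in absolute value. Hence Lemma~\ref{lem:coupling} applies to $S_{i,s}$ whenever $\abs s\le\delta$.

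For $t_i+s\in[0,1]$, Taylor's formula and Minkowski's inequality give
\begin{equation}\label{eq:taylor}
\norm{\X_{t_i+s}-S_{i,s}\X_{t_i}}
=\Bigl\lVert s^2\int_0^1(1-r)\,\ddotX_{t_i+rs}\,\mathrm dr\Bigr\rVert
\le\frac{Rs^2}{2}.
\end{equation}
Let $t_j=t_i+h$ be a neighbor of $t_i$. By (P1), the coupling $(X_{t_i},X_{t_j})$ is optimal, and $(\X_{t_i},\X_{t_j})$ has the same marginals. Therefore Lemma~\ref{lem:coupling} and \eqref{eq:taylor} give
\begin{equation}\label{eq:neighbor}
\norm{X_{t_j}-S_{i,h}X_{t_i}}\le\sqrt3\,\frac{Rh^2}{2}.
\end{equation}
By (P2) and \eqref{eq:neighbor}, Lemma~\ref{lem:spline} applies in $L^2(\Pb)$ with $y(t)=X_t$, $w_i=V_{t_i}X_{t_i}$ and $K=\sqrt3R$.

Finally, write $t=t_i+s$ with $t_i$ a nearest knot, so that $\abs s\le\delta/2$. The vectors $S_{i,s}X_{t_i}$ and $S_{i,s}\X_{t_i}$ have the same law. By the triangle inequality for $W_2$ through this law, followed by Lemma~\ref{lem:spline} and \eqref{eq:taylor},
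\begin{equation}\label{eq:final}
W_2(\mu_t,\mus_t)\le\norm{X_t-S_{i,s}X_{t_i}}+\norm{S_{i,s}\X_{t_i}-\X_t}
\le\frac{5\sqrt3+1}{8}\,R\delta^2.
\end{equation}
Since $5\sqrt3<9$, the constant is less than $5/4$.
\end{proof}

\subsection{Piecewise Geodesic Interpolation}\label{app:geodesic}

Suppose that the points $X_{t_i}$ are joined by line segments instead. Write $t=t_i+\theta h$, where $t_j=t_i+h$ is a neighbor of $t_i$ and $\theta\in[0,\frac12]$. Then
\[
X_t-S_{i,\theta h}X_{t_i}=\theta\,(X_{t_j}-S_{i,h}X_{t_i}),
\]
which has norm at most $\sqrt3R\delta^2/4$ by \eqref{eq:neighbor}. The constant in \eqref{eq:final} thus becomes $(2\sqrt3+1)/8<3/5$.

\section{Details for the Non-Gaussian Case}\label{app:general}

\begin{lem}\label{lem:nonlinear}
Lemma~\ref{lem:coupling} remains true for the map $S=\id+\nabla\phi$, where $\phi\colon\R^d\to\R$ has a $\frac12$-Lipschitz gradient.
\end{lem}

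\begin{proof}
Let $\psi(x):=\frac12\abs x^2+\phi(x)$, so that $S=\nabla\psi$. The Lipschitz bound gives
\[
\tfrac14\abs u^2\le D(x,u):=\psi(x+u)-\psi(x)-\langle S(x),u\rangle\le\tfrac34\abs u^2.
\]
Let $\psi^*(y):=\sup_{x'}\{\langle x',y\rangle-\psi(x')\}$. Substituting $x'=x+u$, we find
\[
c(x,y):=\psi(x)+\psi^*(y)-\langle x,y\rangle
=\sup_{u\in\R^d}\{\langle y-S(x),u\rangle-D(x,u)\}.
\]
Since $\sup_u\{\langle e,u\rangle-\kappa\abs u^2\}=\abs e^2/(4\kappa)$ for $\kappa>0$, it follows that
\[
\tfrac13\abs{y-S(x)}^2\le c(x,y)\le\abs{y-S(x)}^2.
\]
Taking $x=0$ in these bounds shows that $\psi$ and $\psi^*$ grow at most quadratically. Their expectations are therefore finite, and they depend only on the marginals. So \eqref{eq:chain} holds for this cost as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
We may assume $R<\infty$. Set $S_{i,s}:=\id+s\nabla\phi_i$ and $w_i:=\nabla\phi_i(X_{t_i})$, which lies in $L^2(\Pb)$ because $\nabla\phi_i$ is Lipschitz. Since $S_{i,s}(\X_{t_i})=\X_{t_i}+s\dotX_{t_i}$, the estimate \eqref{eq:taylor} holds. For $\abs h\le\delta$ the map $h\nabla\phi_i$ is $\frac12$-Lipschitz, so Lemma~\ref{lem:nonlinear} gives \eqref{eq:neighbor}. Lemma~\ref{lem:spline} and the triangle inequality then give \eqref{eq:final} exactly as in Appendix~\ref{app:main}.
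\end{proof}

\end{document}
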